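\documentclass[aps,pra,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Optimal quantum evolution with noisy classical fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Classical fields in $d=2^M$ noiseless wave guides can carry the wave function of $M$ qubits through arbitrary gates. We determine how many wave guides are needed at a finite signal-to-noise ratio $S$. With $K$ wave guides, expectation values can be followed through $k$ programmable gates with accuracy $\varepsilon$ up to the asymptotic boundary $(1+S)^{-K/d}+(\varepsilon\sqrt d)^{-1/k}=1$. We construct circuits which reach this boundary and prove that no nonlinear or stochastic classical device crosses it. Short gate sequences need only a small fraction of the $d$ channels, while for $K=d$ linear optics is optimal. For $T$ elementary gates the required capacity is $d\,[\ln(T/d)+O(\ln\ln T)]$. The limits follow from a contraction inequality for the information about a wave function under a partly known unitary transformation.
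\end{abstract}

\maketitle

\section{Introduction}

A bundle of wave guides with one channel per basis state stores the wave function of $M$ qubits in the amplitudes of a classical field. Wetterich has shown that phase shifts, switches and beam splits then perform every unitary gate, and that random input fields yield a density matrix with von Neumann evolution \cite{Wetterich}. His construction uses $d=2^M$ channels and treats them as free of noise. We ask whether the number of channels can be lowered, how many gates survive in the presence of noise, and what is gained by nonlinear elements or error correction. The three questions have a common answer. With $K$ channels of signal-to-noise ratio $S$, the expectation value of an arbitrary observable can be followed through $k$ arbitrary gates with accuracy $\varepsilon$ up to the boundary
\begin{equation}
(1+S)^{-K/d}+\big(\varepsilon\sqrt d\,\big)^{-1/k}=1\,, \label{eq:main}
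\end{equation}
and not beyond. This holds asymptotically for large $k$ and large $\varepsilon\sqrt d$, including the numerical prefactor of $K$.

The emulation of qubits by classical waves has been developed for optical \cite{Spreeuw,Cerf} and electronic \cite{LaCour,Castillo} systems. These proposals pay an exponential price in channels, bandwidth, readout or averaging time. Which part of this price is unavoidable is best understood for a single transmission of a state. For one expectation value at fixed accuracy, a number of bits of order $\sqrt d$ is sufficient \cite{Raz} and necessary \cite{Gavinsky}. Gosset and Smolin achieve accuracy $\varepsilon$ with about $\sqrt d/\varepsilon$ randomly chosen amplitudes \cite{Gosset}. Sampling a complete measurement is more expensive \cite{Montanaro,Castellano}. Our circuits repeat the compressions of refs.~\cite{Raz,Gosset} after every gate.

Less is known for an evolution with many steps. The exact classical simulation of one qubit needs a memory which grows without bound with the number of rotations \cite{Galvao}. Exact Markovian hidden-variable theories need $2d-2$ continuous variables \cite{Montina}. Recent bounds for data streams exclude classical machines whose size is any power smaller than one of the dimension \cite{Zhao}. To our knowledge, none of these works determines the rate at which an optimal classical device loses the quantum state, or the number of gates it can perform.

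We obtain this rate from a strong data processing inequality. Inequalities of this type control the decay of information along a noisy chain \cite{Evans,Polyanskiy}. In our case the noise is the part of each gate which the device is unable to record. We show that every gate reduces the information about the wave function at least by a factor which tends to $1-(1+S)^{-K/d}$ for large $d$, whatever the device does. The proof takes from Stam and Blachman \cite{Stam,Blachman} the passage through Fisher information. The new step reduces the loss of all information about the wave function to the uncertainty of a single rotated tangent vector. The same step covers the elementary gates of ref.~\cite{Wetterich}.

\section{Noisy channels and time-local evolution}

Consider unit vectors $\psi_j\in\mathbb C^d$ related by gates, $\psi_j=U_j\psi_{j-1}$, $j=1,\dots,k$. A programmable device consists of $k$ modules and a readout. Module $j$ is told the gate $U_j$, and the first module is also told $\psi_0$. The readout is told a hermitian operator $A$ with $\|A\|\le1$. No part of the device has direct access to the data of another part. We call such an evolution time-local. The circuit of ref.~\cite{Wetterich} has this form. Without time-locality one could multiply all matrices in advance and would not need any channel.

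Module $j$ sends a field $x_j\in\mathbb C^K$ into a link of $K$ channels. The next module, or the readout, receives
\begin{equation}
y_j=x_j+\xi_j\,,\qquad |x_j|^2\le KS\,. \label{eq:link}
\end{equation}
The components of the $\xi_j$ are independent circular complex Gaussian variables of unit variance. Thus $S$ is the available intensity per channel in units of the noise. Some finite resolution has to be assumed, since one noiseless real number can hold unlimited information.

All noise is assigned to the links. Inside a module we admit arbitrary operations, linear or not, deterministic or stochastic. The modules and the readout may also share random settings $r$, which are independent of $\psi_0$, the gates, $A$ and the noise.

For any distribution of $x_j$ the mutual information between the two ends of a link obeys \cite{Cover}
\begin{equation}
I(x_j;y_j)\le C=K\ln(1+S)\,. \label{eq:cap}
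\end{equation}
Only the capacity $C$ enters our lower bounds. They therefore hold for every classical link. An example is a digital link, which transmits one of at most $e^C$ symbols without error.

The readout returns a number $\hat A$. We say that the device realizes the evolution with accuracy $\varepsilon$ if
\begin{equation}
\Pr\big(|\hat A-\psi_k^\dagger A\psi_k|\le\varepsilon\big)\ge\tfrac34 \label{eq:task}
\end{equation}
for every choice of $\psi_0$, $U_1,\dots,U_k$ and $A$. Throughout we take $\varepsilon\le1/50$, $\varepsilon\sqrt d\ge10$, and $d$ larger than a fixed numerical constant. The symbol $\E$ denotes classical averages. We abbreviate
\begin{equation}
L=\ln\big(\varepsilon\sqrt d\,\big)\,,\qquad G(x)=-\ln\big(1-e^{-x}\big)\,. \label{eq:LG}
\end{equation}

\section{Density matrix with few channels}
\label{sec:circuits}

We begin with the construction of devices. In each of them $y_j$ and $r$ determine a unit vector $\phi_j\in\mathbb C^d$ which stands in for $\psi_j$, with $\phi_0=\psi_0$. Module $j$ aims at $u=U_j\phi_{j-1}$ and misses it isotropically,
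\begin{equation}
\phi_j=\lambda u+\sqrt{1-q}\,\chi\,,\qquad q=|\lambda|^2\,. \label{eq:step}
\end{equation}
Given the earlier steps and $\lambda$, the vector $\chi$ is uniform on the unit sphere orthogonal to $u$. The overlap $q$ is independent of the earlier steps and has the same distribution in each step. For both circuits below we will verify
\begin{equation}
\E q\ge\frac1d\,,\qquad \Var q\le\frac{3(1-\E q)}{d}\,. \label{eq:varq}
\end{equation}

Let $t=(dq-1)/(d-1)$ and $w=\E t$. The average of $\phi_j\phi_j^\dagger$ over $\chi$ equals $t\,uu^\dagger+(1-t)/d$. By iteration,
\begin{equation}
\E\,\phi_j\phi_j^\dagger=w^j\rho_j+\frac{1-w^j}{d}\,,\qquad \rho_j=U_j\rho_{j-1}U_j^\dagger\,, \label{eq:vN}
\end{equation}
with $\rho_0=\psi_0\psi_0^\dagger$. By linearity this extends to mixed initial states. The ensemble follows the von Neumann equation exactly, up to a known admixture of the unit matrix. As for classical shadows \cite{Huang}, the admixture can be subtracted,
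\begin{equation}
\hat A=\frac{\tr A}{d}+w^{-k}\Big(\phi_k^\dagger A\phi_k-\frac{\tr A}{d}\Big)\,. \label{eq:est}
\end{equation}

For a single run we need the fluctuations. Put $A_k=A$, $A_{j-1}=U_j^\dagger A_jU_j$ and $a_j=\phi_j^\dagger A_j\phi_j-\tr A/d$, so that $|a_j|\le2$. The average of $a_j$ over $\chi$ is $t\,a_{j-1}$. The terms of $a_j$ which are linear and quadratic in $\chi$ are uncorrelated. Their variances are at most $2q(1-q)/(d-1)$ and $(1-q)^2/d$. The sum of the two does not exceed $2(1-q)/(d-1)=2(1-t)/d$. Moreover, eq.~(\ref{eq:varq}) gives $0\le w\le1$ and $\Var t\le4(1-w)/d$. It follows that
\begin{align}
\Var a_j&\le\frac{2(1-w)}{d}+w^2\Var a_{j-1}+\E a_{j-1}^2\,\Var t\notag\\
&\le w^2\Var a_{j-1}+\frac{18(1-w)}{d}\,.
\end{align}
By induction $\Var a_k\le18/d$, independently of $k$. The estimate (\ref{eq:est}) is unbiased. By Chebyshev's inequality it has accuracy $\varepsilon$ with probability at least $0.82$ whenever
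\begin{equation}
w^k\,\varepsilon\sqrt d\ge10\,. \label{eq:suff}
\end{equation}

\subsection{Linear circuit}

Take $2\le K\le d$. The settings $r$ are independent Haar distributed $d\times K$ matrices $W_j$ with $W_j^\dagger W_j=1$. The field in link $j$ represents $\phi_j=W_jy_j/|y_j|$. Module $j$ acts on $y_{j-1}$ with the $K\times K$ matrix
\begin{equation}
B_j=W_j^\dagger U_jW_{j-1}\,,
\end{equation}
and the first module prepares $W_1^\dagger U_1\psi_0$. A gain common to all channels then restores $|x_j|^2=KS$. By its singular value decomposition, $B_j$ consists of two meshes of phase shifts and beam splits \cite{Reck} with attenuators between them. The readout diagonalizes $W_k^\dagger AW_k$ by another mesh and forms a weighted sum of relative intensities. For $K=d$ one may put $W_j=1$. This is the circuit of ref.~\cite{Wetterich}, supplemented by noise and gain.

Unitary invariance implies the form (\ref{eq:step}), with $q=q_1q_2$. The factor $q_1=|W_j^\dagger u|^2$ has mean $p=K/d$ and variance $p(1-p)/(d+1)$. The independent factor $q_2$ is the fraction of the intensity of $y_j$ in the direction of $x_j$.

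The intensity in this direction is a Gamma variable of shape $n+1$, where $n$ is Poisson distributed with mean $\mu=KS$. The remaining intensity is an independent Gamma variable of shape $K-1$. At given $n$ the fraction $q_2$ is therefore Beta distributed, with mean $1-h(n)$ and variance at most $h(n)/K$, where $h(n)=(K-1)/(K+n)$. The Poisson distribution obeys $\E[n\,g(n-1)]=\mu\,\E g(n)$ and $\Var g\le\mu\,\E[g(n+1)-g(n)]^2$ for functions $g$. With Jensen's inequality we obtain
\begin{align}
w&=\frac{K-1}{d-1}\,\E\frac{n}{K+n}=\frac{K-1}{d-1}\,\E\frac{\mu}{K+1+n}\notag\\
&\ge\frac{K-1}{d-1}\,\frac{S}{1+S+1/K}\,. \label{eq:wlin}
\end{align}
For the fluctuations one has
\begin{equation}
\Var h\le\E\frac{\mu\,h(n)^2}{(K+n+1)^2}=\E\frac{n\,h(n-1)^2}{(K+n)^2}\le\frac{\E h}{K}\,.
\end{equation}
Hence $\Var q_2\le2(1-\E q_2)/K$, and
\begin{equation}
\Var q\le p\Var q_2+\Var q_1\le\frac{2(1-\E q_2)+1-p}{d}\,.
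\end{equation}
This proves eq.~(\ref{eq:varq}). Since $w>0$, two channels already suffice for the ensemble relation (\ref{eq:vN}). More channels are needed only for the accuracy of a single run.

\subsection{Coded circuit}

For a digital link the settings $r$ contain, for each $j$, a list of $n_c=\lfloor e^C\rfloor$ independent uniform unit vectors. Module $j$ selects the vector with the largest overlap with $u$ and transmits its index. This vector is $\phi_j$, and eq.~(\ref{eq:step}) holds by unitary invariance.

For one random vector $(1-q)^{d-1}$ is uniform on $[0,1]$. For the selected vector it is the minimum of $n_c$ such variables. With $\alpha=1/(d-1)$ this yields $\E(1-q)^l=\prod_{i=1}^{n_c}i/(i+l\alpha)$, and therefore
\begin{equation}
\frac{\Var q}{(1-\E q)^2}=\prod_{i=1}^{n_c}\Big(1+\frac{\alpha^2}{i(i+2\alpha)}\Big)-1\le\frac3d\,.
\end{equation}
Together with $\E q\ge1/d$ this is eq.~(\ref{eq:varq}). Jensen's inequality gives $1-\E q\le(n_c+1)^{-\alpha}$, or
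\begin{equation}
w\ge1-\frac{d}{d-1}\,e^{-C/(d-1)}\,. \label{eq:wdig}
\end{equation}

The index can be sent through the wave guides (\ref{eq:link}). We use the coding theorem for the Gaussian channel \cite{Shannon,Gallager}. For fixed $S$ and $\delta>0$ there is a $\gamma>0$ such that, for large $K$, at least $e^{(1-\delta)C}$ admissible input fields can each be identified from the output with error probability at most $e^{-\gamma K}$. The wave guides then act as digital links of capacity $(1-\delta)C$, except with total probability $ke^{-\gamma K}$.

\section{Loss of information}
\label{sec:loss}

We now turn to arbitrary devices. A device which obeys eq.~(\ref{eq:task}) also succeeds for randomly chosen gates. We follow how much it can know about the wave function in this case.

\subsection{Single direction}

Let $\chi$ be uniform on the unit sphere of $\mathbb R^n$, $n\ge2$, and let $Y$ be any other random variable. Then
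\begin{equation}
\E\,\big|\E[\chi\,|\,Y]\big|^2\le1-\exp\Big(-\frac{2I(\chi;Y)}{n-1}\Big)\,. \label{eq:dir}
\end{equation}
For the proof we use, for $|v|<1$, the function
\begin{equation}
p_v(\chi)=\Big(\frac{\sqrt{1-|v|^2}}{1-v\cdot\chi}\Big)^{n-1}\,.
\end{equation}
It is the Jacobian of the aberration map $\cos\vartheta\to(\cos\vartheta-|v|)/(1-|v|\cos\vartheta)$, and thus a probability density with respect to the uniform measure. Take a density $g$ with mean vector $v$. Positivity of the relative entropy and Jensen's inequality give
\begin{equation}
\int g\ln g\ge\int g\ln p_v\ge-\frac{n-1}{2}\ln\big(1-|v|^2\big)\,.
\end{equation}
We apply this to the density of $\chi$ at given $Y$ and average over $Y$. Concavity of $1-e^{-x}$ yields eq.~(\ref{eq:dir}).

\subsection{Single gate}

For a probability density $f$ with respect to the uniform measure on the unit sphere of $\mathbb C^d=\mathbb R^{2d}$, the relative entropy and the Fisher information are
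\begin{equation}
D(f)=\int f\ln f\,,\qquad J(f)=\int f\,|\nabla\ln f|^2\,.
\end{equation}
Let $\psi$ have a density $f$ which is invariant under $\psi\to e^{i\varphi}\psi$. Let $U$ be a random unitary matrix and $Y$ a partial record of it, with the pair $(U,Y)$ independent of $\psi$. At given $Y$ the vector $U\psi$ has the density $f_Y(z)=\E[f(U^\dagger z)\,|\,Y]$. Suppose that for all fixed orthonormal vectors $u,e\in\mathbb C^d$ one has
\begin{equation}
\E\,\big|\E[Ue\,|\,Uu,Y]\big|^2\le\eta\,. \label{eq:hyp}
\end{equation}
We show that this implies
\begin{equation}
\E\,D(f_Y)\le\eta\,D(f)\,. \label{eq:sdpi}
\end{equation}

First let $f$ be smooth and positive, and put $\sigma=\nabla\ln f$. Differentiation gives $\nabla f_Y(z)=\E[f(U^\dagger z)\,U\sigma(U^\dagger z)\,|\,Y]$. By Bayes' rule this reads
\begin{equation}
\nabla\ln f_Y(z)=\E\big[U\sigma(\psi)\,\big|\,U\psi=z,\,Y\big]\,.
\end{equation}
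Conditioning in addition on $\psi$ can only increase the mean square,
\begin{equation}
\E\,J(f_Y)\le\E\,\big|\E[U\sigma(\psi)\,|\,\psi,U\psi,Y]\big|^2\,. \label{eq:cond}
\end{equation}
The vector $\sigma(\psi)$ is tangent to the sphere, and by phase invariance it has no component along $i\psi$. Hence $\psi^\dagger\sigma(\psi)=0$. For each fixed $\psi$ with $\sigma(\psi)\ne0$ we can use eq.~(\ref{eq:hyp}) with $u=\psi$ and $e=\sigma/|\sigma|$. The result is
\begin{equation}
\E\,J(f_Y)\le\eta\,\E|\sigma(\psi)|^2=\eta\,J(f)\,. \label{eq:fisher}
\end{equation}

For general $f$ we use the heat flow $f^\tau=e^{\tau\Delta}f$ on the sphere. For $\tau>0$ the density $f^\tau$ is smooth, positive and phase invariant, and de Bruijn's identity gives $D(f)=\int_0^\infty J(f^\tau)\,d\tau$ \cite{Bakry}. The flow commutes with rotations, so that $(f_Y)^\tau=(f^\tau)_Y$. Integration of eq.~(\ref{eq:fisher}) over $\tau$ proves eq.~(\ref{eq:sdpi}).

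Now let $U$ be Haar distributed, with $I(U;Y)\le C$. At given $Uu$ the vector $Ue$ is uniform on the unit sphere of the orthogonal complement of $Uu$, a space of real dimension $2d-2$. The chain rule gives $I(Ue;Y\,|\,Uu)\le C$. We apply eq.~(\ref{eq:dir}) at given $Uu$ and use concavity once more. Thus eqs.~(\ref{eq:hyp}) and (\ref{eq:sdpi}) hold with
\begin{equation}
\eta=1-\exp\Big(-\frac{C}{d-3/2}\Big)\,. \label{eq:eta}
\end{equation}
Although $U$ has $d^2$ parameters, the relevant scale for $C$ is $d$.

\subsection{Sequence of gates}

Fix $\psi_0$ and draw the gates independently from the Haar measure. We multiply all $\psi_j$ by a common uniform random phase which is unknown to the device and drops out of expectation values. Each $\psi_j$ is then uniform on the sphere. Let
\begin{equation}
R_j=(r,y_1,\dots,y_j)\,,\qquad I_j=I(\psi_j;R_j)\,.
\end{equation}
The record $R_j$ contains everything that can reach the later parts of the device. At given $R_j$ the density of $\psi_j$ is phase invariant, and $I_j$ is the average of its relative entropy.

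For the first link eq.~(\ref{eq:cap}) gives $I_1\le C$. For $j\ge2$ fix the value of $R_{j-1}$. The pair $(U_j,y_j)$ is then independent of $\psi_{j-1}$, the gate $U_j$ is still Haar distributed, and $I(U_j;y_j)\le C$. Averaging eq.~(\ref{eq:sdpi}) over $R_{j-1}$ yields $I_j\le\eta I_{j-1}$. We conclude that every time-local classical device obeys
\begin{equation}
I_k\le\eta^{k-1}C\,. \label{eq:decay}
\end{equation}

\section{Quantum observables}
\label{sec:readout}

We next determine how much information the readout needs. We compare two ensembles of observables by the second moment method for random matrices \cite{Perry}. The use of hypercontractivity on the sphere for such questions goes back to ref.~\cite{Klartag}.

Let $H$ be an independent hermitian matrix with density proportional to $\exp(-d\tr H^2/2)$. For large $d$ its norm tends to $2$ in probability \cite{AGZ}. With $\theta=12\varepsilon<1/4$ consider
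\begin{equation}
A^{(0)}=\tfrac13H\,,\qquad A^{(1)}=\tfrac13\big(H+\theta\,\psi_k\psi_k^\dagger\big)\,.
\end{equation}
Both have norm at most one if $\|H\|\le11/4$. Their expectation values in $\psi_k$ are Gaussian with variance $1/(9d)$ and with means $0$ and $4\varepsilon$. They deviate from these means by $\varepsilon$ or more with probability at most $1/900$. By eq.~(\ref{eq:task}) the event $\hat A>2\varepsilon$ has probabilities in the two ensembles which differ by at least $0.45$ for large $d$. Since $\hat A$ is generated from $(R_k,A)$, the two distributions of this pair have total variation distance at least $0.45$.

Let $f$ be the density of $\psi_k$ at given $R_k$. From $f\ln f\ge-1/e$ one finds $\E\max(\ln f(\psi_k),0)\le I_k+1$. Thus $\ln f(\psi_k)$ exceeds $10(I_k+1)$ with probability at most $1/10$. We remove this part of $f$ and spread its weight uniformly over the sphere. This gives phase invariant densities
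\begin{equation}
g\le e^\Lambda\,,\qquad\Lambda=10I_k+11\,.
\end{equation}
If $\psi_k$ is drawn from $g$ instead of $f$, the distance remains at least $0.35$. We fix a value of $R_k$ for which the two conditional distributions of $A$ are at least this far apart.

At given $\psi_k=\psi$ the likelihood ratio of the two ensembles is $\exp(d\theta\,\psi^\dagger H\psi-d\theta^2/2)$. After averaging over $\psi$, its second moment with respect to $H$ is
\begin{equation}
\mathcal F=\iint g(\psi)\,g(\psi')\,e^{d\theta^2|\psi^\dagger\psi'|^2}\,.
\end{equation}
The total variation distance is at most $\frac12\sqrt{\mathcal F-1}$, so that $\mathcal F\ge1.49$.

For an upper bound we linearize the exponent with a complex Gaussian variable $\zeta$ of unit variance. By phase invariance $\mathcal F=\E\,F(\theta\sqrt d\,|\zeta|)$, where
\begin{equation}
F(\kappa)=\iint g(\psi)\,g(\psi')\,e^{2\kappa\,{\rm Re}\,\psi^\dagger\psi'}=\sum_{l\ge0}\beta_l\,\|g_l\|_2^2\,.
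\end{equation}
Here $g_l$ is the component of $g$ in the spherical harmonics of degree $l$. The Funk-Hecke formula gives the eigenvalues
\begin{equation}
\beta_l=\sum_{i\ge0}\frac{(d-1)!\;\kappa^{2i+l}}{i!\,(d-1+i+l)!}\le\Big(\frac\kappa d\Big)^le^{\kappa^2/d}\,.
\end{equation}
Beckner's inequality \cite{Beckner} states that on a sphere with its uniform probability measure $\sum_l\omega^l\|g_l\|_2^2\le\|g\|_{1+\omega}^2$ for $0\le\omega\le1$. For our $g$ the right-hand side is at most $e^{2\Lambda\omega}$. For $\kappa\le d$ we obtain
\begin{equation}
F(\kappa)\le\exp\big(\kappa^2/d+2\Lambda\kappa/d\big)\,.
\end{equation}
For $\kappa>d$ the same bound follows from $F\le e^\Lambda\beta_0$.

Put $b=\Lambda\theta/\sqrt d$. With $\theta^2\le1/16$ and $2b|\zeta|\le16b^2+|\zeta|^2/16$ the Gaussian average yields $\mathcal F\le\frac87e^{16b^2}$. This is compatible with $\mathcal F\ge1.49$ only for $b\ge1/8$, that is $\Lambda\ge\sqrt d/(96\varepsilon)$. For large $d$ we infer $I_k\ge10^{-3}\sqrt d/\varepsilon$. Together with eq.~(\ref{eq:decay}), every device which obeys eq.~(\ref{eq:task}) has to satisfy
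\begin{equation}
\eta^{k-1}C\ge10^{-3}\,\frac{\sqrt d}{\varepsilon}\,. \label{eq:nec}
\end{equation}

\section{Optimal number of channels}

It remains to compare the sufficient condition (\ref{eq:suff}) with the necessary condition (\ref{eq:nec}). The function $G$ of eq.~(\ref{eq:LG}) is decreasing and is its own inverse. For $x>0$ and $c\ge1$ it obeys
\begin{gather}
e^{-x}\le G(x)\le\ln(1+1/x)\,,\qquad |G'/G|\le1+1/x\,,\notag\\
G(cx)\ge G(x)-\ln c\,. \label{eq:G}
\end{gather}
For large $L$ a bounded shift of $L$ therefore changes $\ln G(L/k)$ only by $O(1/k+1/L)$.

Put $x=C/(d-3/2)$, so that $\eta=e^{-G(x)}$ and $C/\eta\le d(1+x)$. With $L'=L+7$, eq.~(\ref{eq:nec}) implies
\begin{equation}
k\,G(x)\le L'+\ln(1+x)\,. \label{eq:kG}
\end{equation}
The right-hand side is at most $L'(1+x/L')$. Applying $G$ and using eq.~(\ref{eq:G}) gives $x\ge G(L'/k)-x/L'$. In the other direction, eqs.~(\ref{eq:suff}) and (\ref{eq:wdig}) show that for $L\ge6$ the capacity
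\begin{equation}
C=d\,G\Big(\frac{L-3}{k}\Big)+1 \label{eq:Cup}
\end{equation}
suffices for digital links. The last term is negligible, since $d\,G(L/k)\ge\sqrt d/\varepsilon$. The minimal capacity of a digital link is thus
\begin{equation}
C_{\min}=d\,G(L/k)\,e^{O(1/k+1/L)}\,, \label{eq:Cmin}
\end{equation}
uniformly in $d$, $k$ and $\varepsilon$ for $L\ge6$. For $k=1$ and fixed $\varepsilon$ one recovers the known order $\sqrt d$.

For wave guides at fixed $S$ the lower bound is unchanged. For the upper bound we need $ke^{-\gamma K}\to0$. For $k\le d^2$ this holds because $K$ is at least of order $\sqrt d$. For $k>d^2$ it holds because $G(L/k)\ge\ln(k/L)\ge\frac12\ln k$. We can therefore take $\delta$ arbitrarily small. In any limit with $k\to\infty$ and $L\to\infty$ the minimal number of channels is
\begin{equation}
K_{\min}=\big(1+o(1)\big)\,\frac{d}{\ln(1+S)}\,\ln\frac{1}{1-(\varepsilon\sqrt d)^{-1/k}}\,. \label{eq:Kmin}
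\end{equation}
This is the precise meaning of eq.~(\ref{eq:main}).

We may also fix $K/d$ and $S$ and ask for the largest number of gates. For $L\to\infty$, eqs.~(\ref{eq:kG}), (\ref{eq:suff}) and (\ref{eq:wdig}) yield
\begin{equation}
k_{\max}=\big(1+o(1)\big)\,\frac{L}{-\ln\big[1-(1+S)^{-K/d}\big]}\,. \label{eq:kmax}
\end{equation}
At fixed accuracy $L=\frac M2\ln2+O(1)$, and the depth is proportional to the number of qubits. For the example $S=1$ and large $M$, a sequence of $M/10$ gates needs $K\approx0.046\,d$. For $M/2$ gates one needs $K\approx d$, and for $M$ gates $K\approx1.77\,d$.

For $K=d$ eq.~(\ref{eq:kmax}) becomes $k_{\max}\approx L/\ln(1+1/S)$. By eq.~(\ref{eq:wlin}) the linear circuit reaches this value. With one channel per basis state, no nonlinear processing and no error correction improves the depth in leading order. This parallels the optimality of uncoded transmission for a Gaussian signal over a single link \cite{Goblick}.

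For $1\ll k\ll L$ the linear circuit works with $K\approx(1+1/S)\,d\,e^{-L/k}$, a vanishing fraction of $d$. This exceeds the optimum only by the factor $(1+1/S)\ln(1+S)$, which tends to one for small $S$. For $K>d$ the depth of the coded circuit grows exponentially with $K/d$.

\section{Elementary gates}

So far a module had to accept an arbitrary unitary matrix. We now restrict it to one elementary gate or the identity. We consider both sets of ref.~\cite{Wetterich}. The qubit gates are the Hadamard gate, the $\pi/4$ rotation and CNOT. The correlation gates are the phase shift of one basis state and the switch or beam split of two basis states. The evolution starts from a fixed basis state, has $T$ steps, and ends with the readout of the spin $s_1=\pm1$ of the first qubit at fixed accuracy $\varepsilon$. We take $d\le T\le e^{\sqrt d}$, and constants may now depend on $\varepsilon$.

\subsection{Storage of gates}

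An elementary gate can be specified with error $\varepsilon/(4T)$ in operator norm by $O(\ln T)$ nats. This rounding changes $\langle s_1\rangle$ by at most $\varepsilon/2$. Along with the index of the coded circuit we transmit a list of up to $B=\lceil d/\ln T\rceil$ gates which have not yet been applied. The list costs a capacity $O(d)$. When it is full, and at the last step, a module applies the listed gates and selects a new code vector. This happens $k=\lceil T/B\rceil$ times. Eqs.~(\ref{eq:Cup}) and (\ref{eq:G}), used for accuracy $\varepsilon/2$, show that the capacity
\begin{equation}
C=d\,\big[\ln(T/d)+\ln\ln T+O(1)\big] \label{eq:elup}
\end{equation}
is sufficient for digital links.

\subsection{Blocks of gates}

For the converse we may assume $C\le d\ln T$. We replace the Haar measure by an ensemble of short circuits. Let $m$ be a power of two between $\ln T$ and $2\ln T$, and divide the basis states into $d/m$ groups of size $m$. Take $U=VQ$. Here $Q$ is a uniformly random Clifford operation, and $V$ is block diagonal with independent Haar distributed $m\times m$ blocks $V_i$. Let $Y$ be a record which has mutual information at most $C$ with $(Q,V)$.

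To estimate eq.~(\ref{eq:hyp}), fix $u$ and $e$. In each group choose orthonormal vectors $u_i,e_i$ such that the part of $Qu$ in this group is proportional to $u_i$, while the part of $Qe$ equals $c_iu_i+\nu_ie_i$ with $\nu_i\ge0$. Let $Z$ consist of $Q$ and all vectors $V_iu_i$. Since $Z$ determines $Uu$, conditioning on $Z$ can only increase the left-hand side of eq.~(\ref{eq:hyp}).

At given $Z$ the vectors $V_ie_i$ are independent and uniform on spheres in $\mathbb R^{2m-2}$. Their mutual informations $C_i$ with $Y$, at given $Z$, therefore obey $\E\sum_iC_i\le C$. With eq.~(\ref{eq:dir}) we find
\begin{equation}
1-\E\big|\E[Ue\,|\,Z,Y]\big|^2\ge\E\sum_i\nu_i^2\,e^{-C_i/(m-3/2)}\,. \label{eq:blocks}
\end{equation}

The weight $\nu_i^2$ is at least the smaller eigenvalue of the $2\times2$ Gram matrix of the parts of $Qu$ and $Qe$ in group $i$. The Clifford group is a unitary $2$-design \cite{Dankert}, so the mean and variance of this matrix are those of the Haar measure. Its mean is $m/d$ times the unit matrix, and each of its four elements has variance at most $m/d^2$. By Markov's inequality, $\nu_i^2\ge m/(2d)$ holds for a uniformly chosen group with probability $P\ge1-16/m$. We keep only these terms in eq.~(\ref{eq:blocks}) and apply Jensen's inequality. Then eq.~(\ref{eq:hyp}) holds with
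\begin{equation}
1-\eta=\frac P2\exp\Big(-\frac{mC}{P\,d\,(m-3/2)}\Big)\ge c\,e^{-C/d}\,, \label{eq:etablock}
\end{equation}
where $P$ may be replaced by $1-16/m$. The last step uses $C/d\le m$, and $c>0$ is a constant.

We next count the gates. The matrix $V$ is a product of $O(dm)$ correlation gates \cite{Reck}. The preparation of a given vector, or its inverse, takes $O(d)$ of them. The operation $Q$ takes $O(M^2)$ qubit gates \cite{Aaronson}, each of which is a product of $O(d)$ correlation gates. Conversely, a correlation gate is a product of $O(M^3)$ CNOT and one-qubit gates \cite{Barenco}. Up to a phase, a one-qubit gate is approximated within $1/(100T)$ by $O(\ln^4T)$ Hadamard gates and $\pi/4$ rotations \cite{Dawson}. For either set each of these operations thus fits into a block of $O(d\ln^8T)$ steps. All approximations together change $\langle s_1\rangle$ by at most $1/50$.

We divide the $T$ steps into $k+1$ such blocks, padded with identities, and regard each block as one module. The first block prepares a uniform random vector. The next $k-1$ blocks apply independent matrices $VQ$. The derivation of eq.~(\ref{eq:decay}) is unchanged, with $\eta$ taken from eq.~(\ref{eq:etablock}).

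The last block maps a vector $\psi'$ to a basis state with $s_1=1$, and we count it as part of the readout. For $\psi'=\psi_k$ the ideal value of $\langle s_1\rangle$ is one. For an independent uniform $\psi'$ it has mean zero and variance $1/(d+1)$. The event $\hat A>1/2$ therefore has probabilities in the two cases which differ by at least $1/2-16/d$. By Pinsker's inequality this difference is at most $\sqrt{I_k/2}$. For large $d$ we infer $I_k\ge1/4$, and hence
\begin{equation}
(k-1)\,c\,e^{-C/d}\le\ln(4C)=O(\ln T)\,.
\end{equation}
It follows that $T/d=O(e^{C/d}\ln^9T)$. This is also true if $T$ is too small for two blocks. Combining with eq.~(\ref{eq:elup}) we arrive at
\begin{equation}
C_{\min}=d\,\big[\ln(T/d)+O(\ln\ln T)\big]\,. \label{eq:el}
\end{equation}

If the first term dominates, the coding theorem applies as before, and wave guides at fixed $S$ have $K_{\min}=(1+o(1))\,d\ln(T/d)/\ln(1+S)$. For $T=d^{\,a}$ with $a>1$ this is $(a-1)\,d\ln d/\ln(1+S)$. Qubit gates and correlation gates require the same number of channels in leading order.

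For large $T<d$ one can apply the lower bound to a subset of the qubits, with dimension close to $T/\ln^{10}T$. The capacity then has to be at least of order $T/\ln^{10}T$. Up to logarithms, a classical device cannot do better than to keep either the list of gates or the wave function.

\section{Discussion}

The correspondence between channels and basis states in ref.~\cite{Wetterich} is one member of a larger family. A linear circuit with any number $2\le K\le d$ of channels realizes the von Neumann evolution in an ensemble, and a coded circuit makes optimal use of any given number. Eq.~(\ref{eq:Kmin}) fixes the number of channels needed for a single run. It is smaller than $d$ for short sequences and larger than $d$ for long ones. Since $C\le KS$, the lower bound on the capacity also bounds the intensity per link in units of the noise, no matter how many channels are used.

The finite depth (\ref{eq:kmax}) does not come from a poor treatment of noise. A stored field can be protected by restoring it to a code word after each link. An arbitrary gate, however, moves the encoded wave function away from the code vectors. The next link cannot record the full displacement, and eq.~(\ref{eq:sdpi}) shows that no representation of the state avoids the resulting loss. The argument makes no assumption that the device stores anything resembling a wave function. It applies to every classical probabilistic system whose time-local information has capacity $C$.

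Our results have several limitations. We count the channels between modules, and not the effort inside them or the shared random settings. Computing the matrices $B_j$ is costly, and the coded circuit searches lists of length $e^C$. The savings do not remove the exponential dependence on $M$, and eq.~(\ref{eq:nec}) shows that nothing can. The requirement (\ref{eq:task}) concerns one freely chosen expectation value, and not the sampling of complete measurements. An ideal noiseless interferometer corresponds to $S=\infty$ and is not restricted by our bounds.

For a bounded number of gates eq.~(\ref{eq:Cmin}) leaves a constant factor undetermined, and for elementary gates the coefficient of $\ln\ln T$ in eq.~(\ref{eq:el}) remains open. For applications the main open question is whether simple optical elements can reach the boundary (\ref{eq:main}) for $K\ne d$, as they do for $K=d$.

\end{document}
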